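# Marstrand's projection theorem holds on a zero-dimensional set of directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1\le k<d$ we construct a compact set $D$ of $k$-planes in $\mathbb R^d$ whose $\delta$-covering number is at most $\exp((\log\log\frac1\delta)^{3+o(1)})$. It carries a probability measure for which both parts of the Marstrand–Mattila theorem hold: almost every projection of an analytic set $E$ has dimension $\min\{\dim_H E,k\}$, and has positive measure if $\dim_HE>k$. Any set with the second property has covering number at least $c\log\frac1\delta$. We also show, assuming the continuum hypothesis, that no zero-dimensional set of directions is universal for arbitrary sets of equal Hausdorff and packing dimension.

## 1. Introduction

Let $G(d,k)$ be the space of $k$-dimensional subspaces of $\mathbb R^d$, with the metric $\|P_V-P_{V'}\|$, where $P_V$ is orthogonal projection onto $V$. Write $N(D,\delta)$ for the least number of $\delta$-balls that cover $D$. Marstrand [14] and Mattila [15] proved that if $E\subset\mathbb R^d$ is analytic, then almost every $V\in G(d,k)$ satisfies

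$$\dim_H P_VE=\min\{\dim_HE,k\},\tag{M1}$$

$$\dim_HE>k\ \Longrightarrow\ \mathcal H^k(P_VE)>0.\tag{M2}$$

Following Fiedler and Stull [6], call $D\subset G(d,k)$ *universal* for a class of sets if every $E$ in the class satisfies (M1) for some $V\in D$. We ask how small a universal set can be, and we ask the same question for (M2).

### Previous results

Fiedler and Stull [6] constructed, in the plane:

- a set of lower box dimension $0$ that is universal for Ahlfors–David regular sets;
- for each $\varepsilon>0$, a set of lower box dimension $\varepsilon$ that is universal for *weakly regular* sets, meaning those with $\dim_HE=\dim_PE$.

Both sets have packing dimension $1$. For a general analytic set, their zero-dimensional set is shown only to give a projection of dimension at least $\frac12\dim_HE$. They call this property *Bourgain universality*.

The strongest result I know on (M1) is due to Cohen, Shmerkin, Wang and Zakharov [3, Theorems 1.1 and 1.2], who build on Orponen and Shmerkin [17]. They prove (M1) for Borel sets and $\nu$-almost every $V$, whenever $\nu$ is a uniformly perfect measure on $G(2,1)$. They also prove it on $G(d,k)$ under a local non-concentration condition. This gives universal sets of arbitrarily small *positive* dimension. Their discretized estimates lose a factor $\delta^\eta$ and do not address (M2).

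For (M2) in the plane, Falconer [5] showed that the exceptional directions have dimension at most $2-\dim_HE$. Hence every set of directions of Hausdorff dimension $1$ suffices. I know of no earlier set of dimension less than $1$ that suffices for all compact $E\subset\mathbb R^2$. More is known for self-similar sets [18], and for certain families of positive dimension in $\mathbb R^3$; see [2, 7].

### New results

**Theorem A.** *Let $1\le k<d$. There are a compact set $D\subset G(d,k)$ and a Borel probability measure $\nu$ on $D$ with the following properties.*

1. *As $\delta\to0$,*
$$N(D,\delta)\le\exp\big((\log\log\tfrac1\delta)^{3+o(1)}\big).$$
*In particular, $D$ has upper box, packing and Hausdorff dimension $0$.*
2. *For every analytic $E\subset\mathbb R^d$, both (M1) and (M2) hold for $\nu$-almost every $V$.*
3. *If $\mu$ is a compactly supported Borel measure with $\mu(B(x,r))\le Cr^s$ for all $x,r$ and some $s>k$, then $P_V\mu\ll\mathcal H^k$ for $\nu$-almost every $V$.*

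Compared with the zero-dimensional theorem of [6], this replaces Ahlfors–David regular sets by all analytic sets, lower box dimension by upper box dimension, and the plane by every $G(d,k)$. Compared with the universal sets from [3], it lowers the covering number from $\delta^{-\varepsilon}$ to a quasi-polynomial in $\log\frac1\delta$, and it adds positive measure and absolute continuity. Our $\nu$ is specially constructed, so we do not recover the results of [3] on general uniformly perfect measures or Furstenberg sets. We do not use them either.

The bound in Theorem A is optimal apart from the exponent $3$, which cannot be replaced by any number below $1$.

**Theorem B.** *Let $h(\delta)=1/\log\frac1\delta$. If $D\subset G(d,k)$ has Hausdorff measure $\mathcal H^h(D)=0$, then there is a compact $E\subset\mathbb R^d$ with $\dim_HE=d$ and $\mathcal H^k(P_VE)=0$ for every $V\in D$. This applies in particular if $\liminf_{\delta\to0}N(D,\delta)/\log\frac1\delta=0$.*

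Theorem A removes the $\varepsilon$ from the second result of [6] for weakly regular sets that are analytic. For arbitrary weakly regular sets, it is consistent with ZFC that the $\varepsilon$ cannot be removed.

**Theorem C.** *Assume the continuum hypothesis. For every $D\subset G(2,1)$ with $\dim_HD=0$ there is $E\subset\mathbb R^2$ with $\dim_HE=\dim_PE=1$ and $\dim_HP_VE=0$ for every $V\in D$.*

Fiedler and Stull ask, at the end of [6, §6], whether their zero-dimensional Bourgain universality theorem extends to sets with optimal oracles. Weakly regular sets have optimal oracles [19], so under the continuum hypothesis the answer is no.

### The idea, and its sources

Consider $z=x+\theta y$ in the plane. The binary digits of our random slope $\theta$ vanish outside very sparse short blocks. Both the contents and the *positions* of the blocks are random. A block at position $p$ carries the digits of $y$ near position $n-p$ to the digits of $z$ near position $n$.

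Suppose that the first $n$ digits of $z$ leave $\varepsilon n$ bits of $y$ undetermined. We show that, with very high probability, some block picks up undetermined digits of $y$. That one block makes the next digit of $z$ almost uniform, with an error summable in $n$.

The difficulty is that the location of the undetermined digits depends on $\theta$. We handle this by writing the undetermined information at position $n-p$ as a difference of two terms. One depends only on the blocks starting before $p$, and the other is almost monotone in $p$.

The single-block estimates in §3 are versions of the classical arguments of Kaufman [12], with a high–low frequency splitting as in [10]. Working in blocks of scales is familiar from [11], and affine rescaling of tubes is standard in work on Furstenberg sets. Our pointwise information inequalities imitate the Kolmogorov complexity arguments of [13, 6]. Sampling a source at random positions is an idea from the theory of randomness extractors [16].

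**Notation.** Logarithms are to base $2$, and $|\cdot|$ is the maximum norm. The half-open dyadic cubes of side $2^{-n}$ form the family $\mathcal D_n$, and $[z]_n$ is the one containing $z$. The push-forward of $\mu$ by $f$ is $f\mu$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $d$ unless indicated.

## 2. The construction

Put $l=d-k$. For a $k\times l$ matrix $\theta$, define
$$\pi_\theta(x,y)=x+\theta y,\qquad (x,y)\in\mathbb R^k\times\mathbb R^l,$$
and let $V_\theta=(\ker\pi_\theta)^\perp$. The map $\pi_\theta$ is $P_{V_\theta}$ followed by a linear isomorphism $V_\theta\to\mathbb R^k$. Also, $\theta\mapsto V_\theta$ is Lipschitz on bounded sets. So we may work with the maps $\pi_\theta$.

Let $\Gamma_j$ be the set of $k\times l$ matrices with entries in $2^{-j}\{0,1,\dots,2^j-1\}$. For $p\ge1$ put
$$m_p=\lceil\log(p+3)\cdot\log\log(p+3)\rceil,\qquad q_p=\min\{1,m_p/p\}.$$
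Take mutually independent random variables $\chi_p\in\{0,1\}$ and $U_p$, where $\mathbb P(\chi_p=1)=q_p$ and $U_p$ is uniform on $\Gamma_{m_p}$. Call $p$ *active* if $\chi_p=1$. Define
$$\theta=\sum_{p\ge1}2^{-p}\chi_pU_p,\qquad \theta_p=\sum_{j<p}2^{-j}\chi_jU_j.$$
Then
$$M_p:=2^p(\theta-\theta_p)=\chi_pU_p+W_p,\tag{1}$$
where $W_p$ has entries in $[0,1]$ and depends only on variables of index greater than $p$.

Let $S_n=\sum_{p\le n}\chi_p$. We have $\mathbb E\,2^{S_n}\le\exp(\sum_{p\le n}q_p)\le(en)^{m_n}$. By Markov's inequality, the event
$$\Omega_0=\{2^{S_n}\le4n^2(en)^{m_n}\text{ for all }n\ge1\}$$
has probability at least $1/2$. It is a closed subset of a product of finite sets, and $\theta$ is continuous on that product. Let $D$ be the image of $\Omega_0$ under $V_\theta$, and let $\nu$ be the law of $V_\theta$ conditioned on $\Omega_0$. Then $D$ is compact.

**Proof of Theorem A(1).** On $\Omega_0$ we have $S_n\lesssim m_n\log n$ for $n\ge2$. The matrix $\theta_{n+1}$ is determined by the pairs $(p,U_p)$ with $p\le n$ active. So on $\Omega_0$ it takes at most
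$$(1+n2^{klm_n})^{O(m_n\log n)}=2^{O(m_n^2\log n)}$$
values. The entries of $\theta-\theta_{n+1}$ lie in $[0,2^{-n}]$. Hence $\log N(D,2^{-n})\lesssim(\log n)^3(\log\log n)^2$ for large $n$. ∎

Anything that holds almost surely for $V_\theta$ holds $\nu$-almost everywhere. From now on we use the unconditioned, independent variables.

## 3. Two estimates for a single block

For a finite measure $\sigma$ on $\mathbb R^k$ and a dyadic cube $I$, set
$$\operatorname{osc}(\sigma,I)=\sum_{J\text{ child of }I}|\sigma(J)-2^{-k}\sigma(I)|,\qquad \operatorname{osc}_n(\sigma)=\sum_{I\in\mathcal D_n}\operatorname{osc}(\sigma,I).$$
These quantities are subadditive in $\sigma$. Moreover $\operatorname{osc}(\sigma,I)\le2\sum_J|\sigma(J)|$, and this also holds for signed measures.

In this section, fix an integer $m\ge1$, a number $\gamma\in(0,1)$, and a Borel probability measure $\rho$ on $\mathbb R^d$. Let $M=U+W$, where $U$ is uniform on $\Gamma_{m'}$ for some $m'\ge2m$, and $W$ is a fixed matrix with entries in $[0,1]$.

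Let $Q_u(w)$ be the dyadic cube of side $2^u$ containing $w$. For a cube $Q$ of side $r$, let $Q^*$ be its closed $3lr$-neighbourhood. Call $w$ *rich for $\rho$* if
$$\rho(Q_0(w))\le2^{-ku-\gamma m}\rho(Q_u(w)^*)\quad\text{for some }u\in\{0,\dots,m\}.\tag{2}$$

**Lemma 1.** *Let $T_M(w)=\{w+(a,b):|b|\le2^m,\ |a+Mb|\le1\}$. If $w$ is not rich, then*
$$\mathbb E\,\rho(T_M(w))\le5^k(m+1)2^{\gamma m}\rho(Q_0(w)).$$

*Proof.* Consider $w'=w+(a,b)$ with $|b|\le2^m$. Let $u\ge0$ be the least integer with $|b|\le2^u$. If $w'\in T_M(w)$ for some value of $M$, then $|a|\le1+2l2^u$, so $w'\in Q_u(w)^*$.

We claim that $\mathbb P(w'\in T_M(w))\le5^k2^{-ku}$. This is trivial for $u=0$. Otherwise, choose $j$ with $|b_j|>2^{u-1}$ and condition on all columns of $U$ except the $j$th. Each of the $k$ remaining entries must lie in a prescribed interval of length at most $4\cdot2^{-u}$. These events are independent, and each has probability at most $4\cdot2^{-u}+2^{-m'}\le5\cdot2^{-u}$. This proves the claim.

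Therefore $\mathbb E\,\rho(T_M(w))\le5^k\sum_{u=0}^m2^{-ku}\rho(Q_u(w)^*)$. The lemma follows because (2) fails for every $u$. ∎

**Lemma 2.** *If $\rho'\le\rho$ is a fixed measure concentrated on the points that are rich for $\rho$, then*
$$\mathbb E\operatorname{osc}_0(\pi_M\rho')\lesssim(m+1)2^{-\gamma m/(2d+2)}.$$

*Proof.* Put $R=2^{\gamma m/(2d+2)}$, so that $1\le R\le2^m$. Split $\rho'$ according to the least $u$ satisfying (2), and then according to the cube $Q=Q_u(w)$. Let $\tau$ be one of the pieces and put $\kappa=\rho(Q^*)$. Then $\tau$ is concentrated on $Q$, and
$$\tau(\mathbb R^d)\le\kappa,\qquad\tau(Q')\le2^{-ku-\gamma m}\kappa\quad(Q'\in\mathcal D_0).$$
For each $u$, the sets $Q^*$ have bounded overlap. It therefore suffices to prove
$$\mathbb E\operatorname{osc}_0(\pi_M\tau)\lesssim\kappa/R.\tag{3}$$

*Smoothing.* Let $f=\tau*(R^d\mathbf 1_{[0,1/R]^d})$. Then $\|f\|_1\le\kappa$ and $\|f\|_\infty\lesssim R^d2^{-ku-\gamma m}\kappa$, so
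$$\|f\|_2^2\lesssim R^d2^{-ku-\gamma m}\kappa^2.\tag{4}$$
Add to $M$ an independent matrix that is uniform on $[0,2^{-m'})^{k\times l}$. The result $\widetilde M$ is uniform on $W+[0,1)^{k\times l}$. Fix $w_0\in Q$, and let $g$ be the density of the push-forward of $f\,dw$ under
$$w\mapsto\pi_{\widetilde M}(w-w_0)+\pi_Mw_0.$$
The function $g$ is bounded, is supported in a cube of side $O(2^u)$, and satisfies $\|g\|_1\le\kappa$.

For $w\in Q$ and $v\in[0,1/R]^d$, the image of $w+v$ under this map is within $O(2^{u-m'}+1/R)=O(1/R)$ of $\pi_Mw$. Hence
$$\sum_{J\in\mathcal D_1}\Big|\pi_M\tau(J)-\int_Jg\Big|\le2\int_Hg,$$
where $H$ is the $O(1/R)$-neighbourhood of the boundaries of the cubes in $\mathcal D_1$.

Put $\omega(g)=\sup_{|t|\le1}\|g(\cdot+t)-g\|_1$, and let $\bar g$ be obtained by averaging $g$ over each cube of $\mathcal D_0$. Then
$$\operatorname{osc}_0(g\,dz)\le\|g-\bar g\|_1\le\sum_{I\in\mathcal D_0}\int_I\int_I|g(z)-g(z')|\,dz\,dz'\le2^k\omega(g).$$
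The set $H$ occupies a fraction $O(1/R)$ of each unit cube, so $\int_Hg\le\|g-\bar g\|_1+O(\kappa/R)$. Together these estimates give
$$\operatorname{osc}_0(\pi_M\tau)\lesssim\omega(g)+\kappa/R.\tag{5}$$

*Frequency splitting.* Fix a Schwartz function $\psi$ on $\mathbb R^k$ with $0\le\hat\psi\le1$ and $\hat\psi=1$ on $\{|\xi|\le1\}$. Put $\psi_R=R^{-k}\psi(\cdot/R)$. Then $\omega(g*\psi_R)\le\kappa\,\omega(\psi_R)\lesssim\kappa/R$. For $|t|\le1$, the function $g(\cdot+t)-g$ is supported in a set of measure $O(2^{ku})$. Applying Cauchy–Schwarz on that set gives
$$\omega(g)\lesssim\kappa/R+2^{ku/2}\|g-g*\psi_R\|_2.\tag{6}$$

We have $|\hat g(\xi)|=|\hat f(\xi,\widetilde M^T\xi)|$. For fixed $\xi\ne0$, the random vector $\widetilde M^T\xi\in\mathbb R^l$ has density at most $|\xi|^{-l}$. To see this, condition on all rows of $\widetilde M$ except one row $i$ with $|\xi_i|=|\xi|$. By Plancherel's theorem and (4),
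$$\mathbb E\|g-g*\psi_R\|_2^2\le\int_{|\xi|>1/R}\mathbb E|\hat f(\xi,\widetilde M^T\xi)|^2\,d\xi\le R^l\|f\|_2^2\lesssim R^{2d}2^{-ku-\gamma m}\kappa^2=2^{-ku}\frac{\kappa^2}{R^2}.$$
With (5) and (6), this proves (3). ∎

## 4. Heavy cubes split evenly

**Proposition 3.** *For every $\varepsilon\in(0,1)$ there is $n_0=n_0(d,\varepsilon)$ such that the following holds for $n\ge n_0$ and $\lambda>0$. Let $\mu$ be a Borel probability measure on $[0,1)^d$ with $\mu(Q)\le\lambda$ for all $Q\in\mathcal D_n$. Call a cube $I\in\mathcal D_n$ in $\mathbb R^k$ heavy if $\pi_\theta\mu(I)>2^{\varepsilon n}\lambda$. Then*
$$\mathbb E\sum_{I\text{ heavy}}\operatorname{osc}(\pi_\theta\mu,I)\le n^{-4}.$$

Throughout this section $n$ is large in terms of $d$ and $\varepsilon$. Set
$$\gamma=\varepsilon/10,\qquad r=\lceil\sqrt n\,\rceil,\qquad m=\lfloor m_r/2\rfloor,\qquad\Lambda=10\log n,\qquad\mathcal P=\{r,\dots,n-m\}.$$
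Then $\Lambda=o(m)$ and $m=o(\sqrt n)$. For $p\in\mathcal P$ we have $m_p\ge2m$ and $q_p\ge m/n$.

For $p\in\mathcal P$ define
$$A_p(x,y)=\big(2^n(x+\theta_py),\,2^{n-p}y\big),\qquad\rho_p=A_p\mu.$$
By (1),
$$2^n\pi_\theta=\pi_{M_p}\circ A_p.\tag{7}$$
Call $X\in[0,1)^d$ *$p$-rich* if $A_pX$ is rich for $\rho_p$, with the parameters $m$ and $\gamma$ above. The map $A_p$, the measure $\rho_p$ and the set of $p$-rich points depend only on the variables of index less than $p$.

**Lemma 4.** *Let $X$ have law $\mu$ and be independent of all the $\chi_p$ and $U_p$. With probability at least $1-n^{-5}$ the following holds: if $[\pi_\theta X]_n$ is heavy, then $X$ is $p$-rich for some active $p\in\mathcal P$.*

*Proof.* **Step 1: information.** For a finite Borel partition $\mathcal A$ of $[0,1)^d$, put $i(\mathcal A)=-\log\mu(\mathcal A(X))$, where $\mathcal A(X)$ is the atom containing $X$. Put $i(\mathcal A\mid\mathcal B)=i(\mathcal A\vee\mathcal B)-i(\mathcal B)$. These functions of $X$ are finite almost everywhere.

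If each atom of $\mathcal B$ meets at most $N$ atoms of $\mathcal A$, then
$$\int2^{i(\mathcal A\mid\mathcal B)}d\mu=\sum_{A,B:\ \mu(A\cap B)>0}\mu(B)\le N.\tag{8}$$
For any three partitions,
$$\int2^{i(\mathcal A\mid\mathcal B\vee\mathcal C)-i(\mathcal A\mid\mathcal B)}d\mu\le\sum_{A,B,C:\ \mu(B)>0}\frac{\mu(A\cap B)\,\mu(B\cap C)}{\mu(B)}=1.\tag{9}$$

For integers $0\le a,b\le n$, let $\mathcal A_{a,b}$ partition the points $(x,y)$ according to the pair $([y]_a,[x+\theta y]_b)$. Put
$$F(a,b)=i(\mathcal A_{a,b}).$$
This is nondecreasing in each variable.

For $p\in\mathcal P$ and $u\in\{0,m\}$, let $\mathcal B_{p,u}$ partition the points according to $([y]_{n-p-u},[x+\theta_py]_{n-u})$. Put
$$G_p(u)=i(\mathcal B_{p,u})=-\log\rho_p(Q_u(A_pX)),\qquad e_p=G_p(0)-G_p(m).$$
Finally, let $K=\lceil d/\gamma\rceil$ and $L=\lfloor\gamma n/(dK)\rfloor$.

**Step 2: a likely event.** We claim that with probability at least $1-n^{-5}$, all of the following hold.

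**(a)** For $0\le a\le a'\le n$,
$$F(a',n)-F(a,n)\le l(a'-a)+\Lambda,\qquad F(a,n)-F(a,n-m)\le km+\Lambda.$$

**(b)** For $0\le a\le a'\le n$,
$$F(a',n)-F(a',n-m)\le F(a,n)-F(a,n-m)+\Lambda.$$

**(c)** For $p\in\mathcal P$ and $u\in\{0,m\}$, we have $|G_p(u)-F(n-p-u,n-u)|\le\Lambda$.

**(d)** If $p\in\mathcal P$ is active and $X$ is not $p$-rich, then $F(n-p-m,n)\ge G_p(0)-\gamma m-\Lambda$.

**(e)** For every interval $\mathcal J\subset\mathcal P$ and every integer $t\in[0,n]$, if the set $\{p\in\mathcal J:e_p\ge t\}$ has at least $L$ elements, then it contains an active index.

For (a)–(c), fix all the $\chi_p$ and $U_p$ and use Markov's inequality in $X$. By (8), each inequality in (a) fails with probability at most $2^{-\Lambda}$. The same holds for (b), by (9) with $\mathcal A=\mathcal A_{0,n}$, $\mathcal B=\mathcal A_{a,n-m}$ and $\mathcal C=\mathcal A_{a',n-m}$.

For (c), note that $(\theta-\theta_p)y=2^{-p}M_py$ varies by $O(2^{u-n})$ as $y$ ranges over a cube of $\mathcal D_{n-p-u}$. So each atom of either of the partitions $\mathcal B_{p,u}$ and $\mathcal A_{n-p-u,n-u}$ meets $O(1)$ atoms of the other. Apply (8) in both directions, using $i(\mathcal A)-i(\mathcal B)\le i(\mathcal A\mid\mathcal B)$. Each instance of (c) fails with probability $O(2^{-\Lambda})$.

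For (d), condition on $X$ and on all variables except $U_p$. This fixes $\rho_p$, $w=A_pX$, $G_p(0)$ and $W_p$, and it decides whether the hypothesis of (d) holds. Suppose that it does. By (7), $A_p$ maps the atom $\mathcal A_{n-p-m,n}(X)$ into $T_{M_p}(w)$. Lemma 1 gives
$$\mathbb E_{U_p}\,2^{-F(n-p-m,n)}\le5^k(m+1)2^{\gamma m-G_p(0)}.$$
So each instance of (d) fails with probability $O(m2^{-\Lambda})$.

There are $O(n^2)$ instances of (a)–(d), so their total failure probability is $O(mn^{-8})$.

For (e), fix $\mathcal J$ and $t$ and condition on $X$. Each $e_p$ is then determined by the variables of index less than $p$, and $\chi_p$ is independent of those variables. Since $q_p\ge m/n$, successive conditioning gives
$$\mathbb E\prod_{p\in\mathcal J:\ e_p\ge t}\frac{1-\chi_p}{1-m/n}\le1.$$
If (e) fails for $\mathcal J$ and $t$, this product is at least $(1-m/n)^{-L}$. The failure probability is thus at most $\exp(-mL/n)$. This decays faster than every power of $n$, because $L/n$ is bounded below and $m/\log n\to\infty$. There are $O(n^3)$ pairs $(\mathcal J,t)$, so the claim follows.

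**Step 3: finding the block.** Assume (a)–(e), and assume that $[\pi_\theta X]_n$ is heavy. The rest of the argument is deterministic. For $p\in\mathcal P$ put
$$\alpha_p=F(n-p,n)-F(n-p-m,n),\qquad\beta_p=F(n-p-m,n)-F(n-p-m,n-m).$$
By (a), (b) and (c) respectively,
$$0\le\alpha_p,\beta_p\le dm,\qquad\beta_p\le\beta_{p'}+\Lambda\ \text{ for }p\le p',\qquad|e_p-\alpha_p-\beta_p|\le2\Lambda.\tag{10}$$

The atoms of $\mathcal A_{n,n}$ have diameter $O(2^{-n})$, so $F(n,n)\ge\log(1/\lambda)-O(1)$. Heaviness says that $F(0,n)<\log(1/\lambda)-\varepsilon n$. Put $a_*=n-r-m$. Telescoping, and then using monotonicity and (a), we get
$$\begin{aligned}\sum_{p\in\mathcal P}\alpha_p&=\sum_{j=1}^m\big(F(a_*+j,n)-F(j-1,n)\big)\ge m\big(F(a_*,n)-F(m,n)\big)\\&\ge m\big(F(n,n)-F(0,n)-O(\sqrt n)\big)\ge9\gamma mn.\end{aligned}$$
Since $\alpha_p\le dm$, the set $S=\{p\in\mathcal P:\alpha_p\ge4\gamma m\}$ has at least $5\gamma n/d>KL$ elements.

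For $0\le j\le K$, let $p_j$ be the $(jL+1)$th smallest element of $S$. We have $\beta_{p_K}-\beta_{p_0}\le dm\le K\gamma m$. Hence $\beta_{p_{j+1}}\le\beta_{p_j}+\gamma m$ for some $j<K$. Put $\mathcal J=\{p_j,\dots,p_{j+1}\}$, the full interval of integers, and put $\beta=\beta_{p_j}$. By (10),
$$\beta-\Lambda\le\beta_p\le\beta+\gamma m+\Lambda\qquad(p\in\mathcal J).$$

Let $t=\lfloor\beta+4\gamma m-3\Lambda\rfloor$, which lies in $[0,n]$. By (10), each of the $L+1$ indices $p\in S\cap\mathcal J$ satisfies $e_p\ge t$. By (e), there is an active $p\in\mathcal J$ with $e_p\ge t$. For this $p$,
$$\alpha_p\ge t-\beta_p-2\Lambda\ge3\gamma m-6\Lambda-1.$$
If $X$ were not $p$-rich, then (c) and (d) would give $\alpha_p\le\gamma m+2\Lambda$. This is impossible because $\Lambda=o(m)$. So $X$ is $p$-rich. ∎

*Proof of Proposition 3.* For $p\in\mathcal P$, let $Y_p$ be the set of $X$ for which $p$ is the least active index in $\mathcal P$ such that $X$ is $p$-rich. Let $Y_\infty$ be the set of $X$ with no such index. These sets partition $[0,1)^d$. By subadditivity,
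$$\sum_{I\text{ heavy}}\operatorname{osc}(\pi_\theta\mu,I)\le\sum_{p\in\mathcal P}\operatorname{osc}_n\big(\pi_\theta(\mu|_{Y_p})\big)+2\mu\{X\in Y_\infty:[\pi_\theta X]_n\text{ is heavy}\}.$$
By Lemma 4, the last term has expectation at most $2n^{-5}$.

The set $Y_p$ is determined by $\chi_p$ and the variables of index less than $p$, and it is empty unless $p$ is active. Condition on all variables except $U_p$, and suppose that $p$ is active. Then $\rho'=A_p(\mu|_{Y_p})\le\rho_p$ is a fixed measure concentrated on points rich for $\rho_p$. By (7),
$$\operatorname{osc}_n\big(\pi_\theta(\mu|_{Y_p})\big)=\operatorname{osc}_0(\pi_{M_p}\rho'),$$
so Lemma 2 applies. Summing over $p$, the required expectation is at most
$$O\big(nm\,2^{-\gamma m/(2d+2)}\big)+2n^{-5}.$$
This is at most $n^{-4}$ for large $n$, since $m/\log n\to\infty$. ∎

## 5. Proof of Theorem A(2) and (3)

Let $\mu$ be a compactly supported probability measure with $\mu(B(x,r))\le Cr^s$, where $s>0$. Fix $0<\varepsilon<\min\{1,s\}$ and put $t=\min\{k,s-\varepsilon\}$. We show that
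$$\pi_\theta\mu\ll\mathcal H^t\quad\text{almost surely}.\tag{11}$$

After a translation and a dilation, $\mu$ is supported in $[0,1)^d$ and $\mu(Q)\le C_12^{-sn}$ for all $Q\in\mathcal D_n$. Write $\sigma=\pi_\theta\mu$. For each large $n$, apply Proposition 3 with $\lambda=C_12^{-sn}$.

Let $Z_n$ be the union of those children $J$ of heavy cubes $I\in\mathcal D_n$ for which
$$\sigma(J)>(1+n^{-2})2^{-k}\sigma(I).$$
Each such $J$ satisfies $\sigma(J)\le(n^2+1)\big(\sigma(J)-2^{-k}\sigma(I)\big)$. Hence $\mathbb E\,\sigma(Z_n)\le(n^2+1)n^{-4}$, which is summable. Almost surely, therefore, $\sigma$-almost every $z$ lies in only finitely many $Z_n$.

For such a point $z$, put $f_n=2^{tn}\sigma([z]_n)$ and let $n$ be large. If $[z]_n$ is not heavy, then $f_{n+1}\le2^tf_n\le2^kC_1$, because $t\le s-\varepsilon$. If $[z]_n$ is heavy, then $f_{n+1}\le(1+n^{-2})f_n$, because $z\notin Z_n$ and $t\le k$. Since $\prod(1+n^{-2})$ converges, $\sup_nf_n<\infty$.

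The restriction of $\sigma$ to $\{z:\sup_nf_n\le A\}$ gives mass $O(Ar^t)$ to every ball of radius $r\le1$. It therefore vanishes on $\mathcal H^t$-null sets. Letting $A\to\infty$ proves (11).

If $s>k$, choosing $\varepsilon<s-k$ gives part (3).

Now let $E$ be analytic. We may assume $\dim_HE>0$. For each $0<s<\dim_HE$, Frostman's lemma for analytic sets [1, Appendix B] gives a probability measure with $\mu(B(x,r))\le Cr^s$ and with compact support contained in $E$. By (11), almost surely
$$\mathcal H^{\min\{k,s-\varepsilon\}}(\pi_\theta E)>0.$$
Letting $s\uparrow\dim_HE$ and $\varepsilon\downarrow0$ along sequences gives the lower bound in (M1). The upper bound holds for every projection. If $\dim_HE>k$, choosing $s-\varepsilon>k$ gives (M2). ∎

## 6. Proof of Theorem B

We cover $D$ by small balls and treat each ball at its own scale, at negligible cost in dimension. Lengths in this section are Euclidean.

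For each $j\ge1$, cover $D$ by an infinite sequence of balls whose radii $\delta\in(0,\frac12)$ satisfy $\sum h(\delta)\le2^{-j}/16$. List the balls of all these covers as $B(V_g,\delta_g)$, $g\ge1$, with $\delta_g$ nonincreasing. Let $j_g$ be the index of the cover from which the $g$th ball comes. Then $\sum_g4j_gh(\delta_g)\le\frac12$. So there are integers $w_g\ge4j_g$ with
$$w_g/j_g\to\infty,\qquad\sum_gw_gh(\delta_g)\le1.$$
Put $n_g=w_1+\dots+w_g$. Since the radii are nonincreasing, $n_gh(\delta_g)\le1$. That is, $\delta_g\le2^{-n_g}$. Choose a unit vector $v_g\in V_g$, and put $\eta_g=2^{j_g-n_g}$.

Call the levels $n_g-j_g,\dots,n_g$ *frozen*. These blocks of levels are disjoint. Let $\varphi(n)$ be the number of frozen levels up to $n$. If $g$ is the largest index with $n_g-j_g\le n$, then $n\ge\frac34n_g$ and $\varphi(n)\le\sum_{g'\le g}(j_{g'}+1)=o(n_g)$. Thus $\varphi(n)=o(n)$.

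Build a tree of closed dyadic cubes, starting from $[0,1]^d$, in which cubes of level $n$ have side $2^{-n}$. At a level that is not frozen, keep all children of the cubes already kept. A kept cube $Q$ of level $n_g-j_g-1$ has side $2\eta_g$, so it contains a point $X_Q$ with $v_g\cdot X_Q\in\eta_g\mathbb Z$. Through the frozen block that follows, keep a single chain of descendants of $Q$ containing $X_Q$.

Let $E$ be the resulting compact set. The uniform measure on the branches of the tree gives each node of level $n$ mass $2^{-d(n-\varphi(n))}$. By the mass distribution principle, $\dim_HE=d$.

Fix $V\in D$ and $j\ge1$. Choose $g$ with $j_g=j$ and $V\in B(V_g,\delta_g)$. The vector $v=P_Vv_g\in V$ is within $2^{-n_g}$ of $v_g$, so its length is at least $\frac12$. For every $X\in E$, the number $v\cdot P_VX=v\cdot X$ is within $2\sqrt d\,2^{-n_g}=2\sqrt d\,2^{-j}\eta_g$ of $\eta_g\mathbb Z$. Since $P_VE$ lies in a ball of radius $\sqrt d$ and $\eta_g\le 1$, we get $\mathcal H^k(P_VE)\lesssim2^{-j}$. Now let $j\to\infty$. ∎

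## 7. Proof of Theorem C

The transfinite selection below follows the pattern of Davies [4]. Unions of sets adapted to countable lists of directions also appear in Greenberg and Turetsky [9]. The additional point here is that $\dim_HD=0$ controls the packing dimension of the union.

We may assume that $D$ is nonempty and, after a rotation, that it omits the horizontal line. The projections in question are then, up to nonzero scalars, the maps $L_t(x,y)=y-tx$. Here $t$ ranges over a set $T\subset\mathbb R$ with $\dim_HT=0$.

**Schedules.** For each $j\ge2$, choose intervals of lengths $\ell_i\in(0,2^{-j}]$, with $\sum_i\ell_i^{1/j^2}\le\frac12$, that cover each point of $T$ infinitely often. Let $T_{j,n}$ consist of the centres, lying in $[-n,n]$, of those intervals with $2^{-j(n+1)}<\ell_i\le2^{-jn}$. Then $\#T_{j,n}\le2^{n/j}$. Moreover, for every $t\in T$ and $j\ge2$,
$$\operatorname{dist}(t,T_{j,n})\le2^{-jn}\quad\text{for infinitely many }n.\tag{12}$$

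A *schedule* is a sequence $\mathfrak s=(n_j,\lambda_j)_{j\ge2}$ with $n_2\ge2$, $n_{j+1}>jn_j$ and $\lambda_j\in T_{j,n_j}$. Given a schedule, put $t_i=\lambda_j$ when $n_j<i\le jn_j$, and put $t_i=0$ for all other $i$. Note that $|t_i|\le i$. Define
$$K_{\mathfrak s}=\Big\{\sum_{i\ge1}\omega_i2^{-i}(1,t_i):\omega_i\in\{0,1\}\Big\}.$$
The first coordinates of its points fill $[0,1]$, so $\dim_HK_{\mathfrak s}\ge1$. Each point $X$ of this set is within $O(n2^{-n})$ of the $n$th partial sum $X_n$ of its series.

**Packing dimension.** Fix $J\ge2$, and fix the entries of the schedule with $j<J$. Then $X_n$ is determined by $\omega_1,\dots,\omega_n$ and the pairs $(n_j,\lambda_j)$ with $j\ge J$ and $n_j<n$. There are at most $\log n$ such pairs, and their $n_j$ sum to at most $2n$. So the number of possible $X_n$ is at most
$$n^{\log n}\,2^{(1+2/J)n}.\tag{13}$$
There are countably many choices for the fixed entries. Hence $F=\bigcup_{\mathfrak s}K_{\mathfrak s}$ is a countable union of sets of upper box dimension at most $1+2/J$. As $J$ is arbitrary, $\dim_PF\le1$.

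**Projections.** Say that $\mathfrak s$ *follows* $t$ if $|\lambda_j-t|\le2^{-jn_j}$ for infinitely many $j$. Let $F_t$ be the union of the sets $K_{\mathfrak s}$ over all schedules that follow $t$. We claim that $\dim_HL_tF_t=0$.

Suppose that $|\lambda_j-t|\le2^{-jn}$, where $n=n_j\ge j$. For $X\in K_{\mathfrak s}$,
$$|L_tX-L_tX_n|\le\sum_{i>n}2^{-i}|t_i-t|\le C_t\,jn\,2^{-jn}\le C_t'\,2^{-jn/2}.$$
By (13) with $J=2$, there are $O(2^{3n})$ possible points $X_n$ over all schedules. So for every $j_0$, we can cover $L_tF_t$ by using, for each pair $n\ge j\ge j_0$, a family of $O(2^{3n})$ intervals of length $2C_t'2^{-jn/2}$. For every $s>0$,
$$\sum_{j\ge j_0}\sum_{n\ge j}2^{3n-sjn/2}\to0\qquad\text{as }j_0\to\infty.$$
This proves the claim.

**Selection.** By (12), for every countable subset of $T$ there is one schedule that follows all its elements. To build it, assign an element to each $j$, using each element infinitely often, and choose $(n_j,\lambda_j)$ recursively.

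By the continuum hypothesis, we can list $T$ as $(\tau_\alpha)_{\alpha<\omega_1}$, with repetitions allowed. We can also list the Borel subsets of $\mathbb R^2$ of Hausdorff dimension less than $1$ as $(B_\alpha)_{\alpha<\omega_1}$. For each $\alpha$, choose a schedule $\mathfrak s_\alpha$ that follows every $\tau_\beta$ with $\beta\le\alpha$, and choose $X^\alpha\in K_{\mathfrak s_\alpha}\setminus B_\alpha$. Let $E=\{X^\alpha:\alpha<\omega_1\}$.

Every set is contained in a Borel set of the same Hausdorff dimension, and $E$ is contained in no $B_\alpha$. So $\dim_HE\ge1$. Since $E\subset F$, we also have $\dim_PE\le1$, and both dimensions equal $1$. Finally, for each $\beta$, all but countably many points of $E$ lie in $F_{\tau_\beta}$. Hence $\dim_HL_{\tau_\beta}E=0$. ∎

## References

Standard facts on Hausdorff, box and packing dimension can be found in [1, 8].

1. C. J. Bishop and Y. Peres, *Fractals in Probability and Analysis*, Cambridge University Press, 2017.
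2. C. Chen, Restricted families of projections and random subspaces, *Real Anal. Exchange* 43 (2018).
3. A. Cohen, P. Shmerkin, H. Wang and D. Zakharov, Spread-out Furstenberg sets II: general configurations and fractal restricted projections, arXiv:2610.13682.
4. R. O. Davies, Two counterexamples concerning Hausdorff dimensions of projections, *Colloq. Math.* 42 (1979).
5. K. J. Falconer, Hausdorff dimension and the exceptional set of projections, *Mathematika* 29 (1982).
6. J. B. Fiedler and D. M. Stull, Universal sets for projections, arXiv:2411.16001.
7. S. Gan, S. Guo, L. Guth, T. L. J. Harris, D. Maldague and H. Wang, On restricted projections to planes in $\mathbb R^3$, arXiv:2207.13844.
8. K. J. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 3rd ed., Wiley, 2014.
9. N. Greenberg and D. Turetsky, Hyperarithmetic directions can all be exceptional for Marstrand's projection theorem, arXiv:2608.26904.
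10. L. Guth, N. Solomon and H. Wang, Incidence estimates for well spaced tubes, *Geom. Funct. Anal.* 29 (2019).
11. M. Hochman and P. Shmerkin, Local entropy averages and projections of fractal measures, *Ann. of Math.* 175 (2012).
12. R. Kaufman, On Hausdorff dimension of projections, *Mathematika* 15 (1968).
13. N. Lutz and D. M. Stull, Projection theorems using effective dimension, *Inform. and Comput.* 297 (2024).
14. J. M. Marstrand, Some fundamental geometrical properties of plane sets of fractional dimensions, *Proc. London Math. Soc.* (3) 4 (1954).
15. P. Mattila, Hausdorff dimension, orthogonal projections and intersections with planes, *Ann. Acad. Sci. Fenn. Ser. A I Math.* 1 (1975).
16. N. Nisan and D. Zuckerman, Randomness is linear in space, *J. Comput. System Sci.* 52 (1996).
17. T. Orponen and P. Shmerkin, Spread-out Furstenberg sets I: the sticky case, arXiv:2610.13677.
18. P. Shmerkin and B. Solomyak, Absolute continuity of self-similar measures, their projections and convolutions, *Trans. Amer. Math. Soc.* 368 (2016).
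19. D. M. Stull, Optimal oracles for point-to-set principles, *STACS 2022*, LIPIcs 219, article 57.
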